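\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[a4paper,margin=25mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\TE}{\mathcal{T}_{\mathrm{E}}}
\newcommand{\TD}{\mathcal{T}_{\mathrm{dtor}}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\RE}{\mathcal{R}^{\mathrm{E}}}
\newcommand{\RT}{\mathcal{R}^{\mathrm{T}}}
\newcommand{\GE}{\Gamma^{\mathrm{E}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Red}{\mathrm{Red}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\STr}{STr}
\newcommand{\pt}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf Metric-torsion quantum gravity without truncation: the metric on field space and the equivalence with Quantum Einstein Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
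The functional renormalization group flows of metric-torsion gravity and of Quantum Einstein Gravity (QEG) are compared without truncating either theory space. Every QEG trajectory is shown to extend, in closed form, to an exact metric-torsion trajectory of Holst type, for any admissible scale dependence of the metric on field space. The extension respects the Ward identities, and its Immirzi parameter does not run. All deformations polynomial in the torsion, with any number of derivatives, are reduced to deformations of QEG by field redefinitions, to all orders. Conversely, an explicit Gaussian integral maps every trajectory with gapped torsion onto a QEG trajectory. Corresponding fixed points have the same essential critical exponents. The dependence on the field space metric found in the Holst truncation, including a negative cosmological constant at the fixed point, is traced to a functional of the background metric alone.
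\end{abstract}

\tableofcontents

\section{Introduction}

In the Effective Average Action (EAA) approach to Asymptotic Safety \cite{Wetterich,Reuter}, a quantum theory of gravity is a complete solution of a functional renormalization group equation (FRGE) that starts at a non-Gaussian fixed point (NGFP). The FRGE acts on a \textit{theory space}, the set of all actions with given fields and symmetries. General relativity can be written in several sets of variables, and each has its own theory space. Classical equivalence concerns only special points of these spaces. Whether their fixed points define the same quantum theory is therefore a separate question. Three cases matter here.

\pt{(A) Einstein gravity.} The actions in $\TE$ depend on the metric, its background and the diffeomorphism ghosts. This is the setting of QEG. Its NGFP has been found in curvature expansions \cite{CPR,GKLS}, in vertex expansions \cite{DPR} and in the essential scheme \cite{BF}; see \cite{Eichhorn} for a recent review.

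\pt{(B) Einstein-Cartan gravity.} With the tetrad and the spin connection as variables, truncations based on the Holst action \cite{Holst} show NGFPs and a running Immirzi parameter $\gamma$ \cite{DR1,DR2,HR1,HR2}. Their properties differ from those found in QEG, and they have been regarded as likely to represent other universality classes \cite{GS}.

\pt{(C) Torsion gravity.} The actions in $\TD$ depend in addition on the irreducible parts $S_\mu$, $T_\mu$, $q_{\lambda\mu\nu}$ of the torsion. Reuter and Schollmeyer \cite{RS} pointed out that the FRGE involves a metric on field space, and derived the form it takes when this metric depends on the scale. They then computed the flow of the Newton and cosmological constants at $\gamma=\infty$ with frozen torsion couplings. They found an NGFP whose exponents, and even the sign of whose cosmological constant $\lambda^*$, depend on a mass parameter $\bar\mu$ in the field space metric. The equivalence with QEG was left open. Pagani and Percacci \cite{PP} obtained one-loop $\beta$-functions for all couplings quadratic in torsion and non-metricity, with no cutoff on these fields. Gies and Salek \cite{GS} treated Palatini gravity in an on-shell reduction scheme. Propagating torsion has recently been studied at one loop \cite{VPA}.

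\medskip
All these flows keep only a few torsion invariants. In perturbation theory it is known that the connection can be integrated out of the classical first-order action \cite{MF,BM}, and that the one-loop running of $\gamma$ is inessential in pure gravity \cite{BS}. These arguments do not settle the question for the FRGE. A generic point of $\TD$ is neither quadratic in the torsion nor free of its derivatives, and the FRGE places a cutoff on the torsion modes.

We treat the untruncated problem and obtain two sets of results.

\pt{(i) From $\TE$ to $\TD$.} Every solution of the QEG flow lifts to an exact solution on $\TD$, eq.~\eqref{lift}. At a lifted fixed point we consider all perturbations polynomial in the torsion and its derivatives. Modulo field redefinitions they coincide with the perturbations of QEG, and so do their critical exponents, eq.~\eqref{isolift}. The reduction persists to all orders in the perturbation. No hypothesis on the torsion dynamics is needed for this.

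\pt{(ii) From $\TD$ to $\TE$.} Every solution whose torsion is gapped, in the sense of Section~\ref{sec:proj}, projects onto a solution of the QEG flow, eq.~\eqref{projection}. The projection forgets only field redefinitions, eq.~\eqref{iso}. The torsion part of the field space metric drops out of the projected flow, and torsion adds no free parameter.

\medskip
Several of our tools are known. The linear form of exact flow equations is standard \cite{BK}. So is the principle that a change of cutoff has no effect on universal quantities \cite{Wegner,LM,Pawlowski,PSSW}. We take the notion of redundant operators from \cite{Wegner,DM,BZF}. For classical actions, the fact that auxiliary fields do not affect the possible deformations is part of local BRST cohomology \cite{BBH}. What we add are the explicit maps between the two exact gravitational flows, with regulated and interacting torsion, and the identification of their kernel.

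The result is an equivalence. We do not prove that the untruncated QEG flow has an NGFP, and we make no claim about gapless torsion.

Section~\ref{sec:frge} describes how the FRGE responds to a change of the field space metric. Section~\ref{sec:space} constructs the projection and Section~\ref{sec:holst} the lift. Section~\ref{sec:analysis} draws the consequences for fixed points and compares with \cite{RS}. Section~\ref{sec:summary} concludes. Two short calculations are given in appendices.

\section{The FRGE and changes of the metric in field space}\label{sec:frge}

This section applies to any theory space. We use DeWitt's condensed notation for the fluctuation fields $\Phi^i$, denote field derivatives by a comma, and leave Grassmann signs implicit. Spacetime is a closed oriented Euclidean 4-manifold with background metric $\bar g$, and $\Delta=-\bar D^2$. A dot means $\partial_t=k\partial_k$.

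\subsection{The flow equation}

\textbf{(A)} A cutoff operator $\bm{\R}_k$ and a field space metric $\mathcal G_k$ define the symmetric bilinear form $\R_{ij}=\mathcal G_{il}\bm{\R}^l{}_j$. The generalized FRGE of \cite{RS} is
\begin{equation}\label{frge}
\partial_t\Gamma_k=\tfrac12\STr\Big[\big(\partial_t\bm{\R}_k+\mathcal G^{-1}(\partial_t\mathcal G)\bm{\R}_k\big)\big(\bm{\Gamma}^{(2)}_k+\bm{\R}_k\big)^{-1}\Big]
=\tfrac12\dot\R_{ij}G^{ij},
\end{equation}
where $G^{ij}$ is the inverse of $\Gamma_{,ij}+\R_{ij}$. The metric thus enters only through the form $\R$. We regard $\R$ as a prescribed function of $k$ and $\bar g$.\footnote{A cutoff adapted to running couplings becomes such a function along each trajectory, so the statements about trajectories cover it. When critical exponents are compared, the cutoffs are held fixed on both sides.}

\pt{(B)} We work at the level of rigor at which \eqref{frge} is formulated: Legendre transforms exist, and traces with a cutoff insertion converge and can be differentiated. A functional is \textit{quasi-local} if its vertices are smooth functions of the momenta with polynomially bounded derivatives. On a curved background this refers to each coefficient of the curvature expansion. A theory space consists of all quasi-local functionals of $\Phi$ and $\bar g$ that are invariant under background diffeomorphisms. As usual, the regulated propagator $G$ is taken to be quasi-local. The shape function $R^{(0)}$ is the square of a smooth, rapidly decreasing function, with $R^{(0)}(z)\le R^{(0)}(0)=1$.

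\subsection{Linear form of the flow, and redundant operators}

\textbf{(A)} Let $W[\J]$ be the Legendre transform of $\Gamma_k+\frac12\Phi\R\Phi$. Put $Z=e^W$ and $\partial^i=\delta/\delta\J_i$. Then
\begin{equation}\label{legendre}
\Phi^i=\partial^iW,\qquad G^{ij}=\partial^i\partial^jW,\qquad \Gamma_{,i}=\J_i-\R_{ij}\Phi^j ,
\end{equation}
and $\partial_tW=-\partial_t\Gamma-\frac12\Phi\dot\R\Phi$. For any parameter $p$ on which the cutoff depends, define
\begin{equation}\label{ops}
\nabla_p=\partial_p+\tfrac12(\partial_p\R_{ij})\,\partial^i\partial^j,\qquad A_i=\J_i-\R_{ij}\partial^j .
\end{equation}
Since $\partial^i\partial^jZ=(G^{ij}+\Phi^i\Phi^j)Z$, the FRGE is equivalent to
\begin{equation}\label{heat}
\nabla_tZ=0 .
\end{equation}
A perturbation $\delta\Gamma=\Op$ at fixed $\Phi$ corresponds to $\delta W=-\Op$ at fixed $\J$. The linearized flow is therefore $\nabla_t(Z\Op)=0$.

\pt{(B)} A quasi-local redefinition $\Psi^i$ of the fields changes the EAA by the \textit{redundant operator} \cite{Pawlowski,BZF}
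\begin{equation}\label{red}
\Op_\Psi=\Psi^i\,\Gamma_{,i}-\R_{ij}G^{jl}\,\Psi^i{}_{,l}\,.
\end{equation}
By \eqref{legendre} this is the same as
\begin{equation}\label{redZ}
Z\,\Op_\Psi=A_i\,(Z\Psi^i).
\end{equation}
The two terms in \eqref{ops} give opposite contributions to $[\nabla_t,A_i]$, so this commutator vanishes. If $\Psi$ evolves by $\nabla_t(Z\Psi^i)=0$, then $\Op_\Psi$ solves the linearized flow. The flow therefore acts on the quotient $\mathcal P/\Red$ of all perturbations by the redundant ones.

\pt{(C)} Let $\varrho_s$ be the rescaling $\bar g\to e^{2s}\bar g$, combined with a constant rescaling of each field according to its full scaling dimension. Suppose it maps $\R_k$ to $\R_{e^sk}$. A \textit{fixed point} is a solution with $\Gamma_{e^sk}=\varrho_s\Gamma_k$. A solution of the linearized flow has critical exponent $\theta$ if $\Op_{e^sk}=e^{-\theta s}\varrho_s\Op_k$. The exponents on $\mathcal P/\Red$ are called \textit{essential}. Only these are universal \cite{Wegner,DM}.

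\pt{(D)} The modified Ward identities can be written with the same operators. Consider a variation $\delta\bar g=\epsilon$, $\delta\hat\Phi=\hat Q$ under which the bare action, including the measure, changes by $\hat N$. An integration by parts in the functional integral gives
\begin{equation}\label{ward}
\epsilon\cdot\nabla_{\bar g}Z=A_i(ZQ^i)-ZN ,
\end{equation}
where $Q$ and $N$ are the expectation values of $\hat Q$ and $\hat N$. The BRST identity has $\epsilon=0$ and $N=0$. In the split identity the full fields are held fixed, and $N$ comes from the gauge fixing and ghost terms.

\subsection{Changing the metric}\label{sec:change}

Let $\R$ and $\R'$ be two cutoffs that differ in the bosonic sector, for instance because they are built with different metrics. Write $\R-\R'=XX^{\mathsf T}$, with $X$ a Hilbert-Schmidt operator depending smoothly on the parameters. We take $X$ real where $\R-\R'$ is positive and imaginary where it is negative. In the latter case functionals are continued analytically in the sources. With $\nu$ the standard Gaussian measure, define
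\begin{equation}\label{U}
(UF)[\J]=\int\dd\nu(x)\,F[\J+Xx].
\end{equation}
We use this only where the integral converges and may be differentiated. Gaussian integration by parts, $\int\dd\nu\,x f=\int\dd\nu\,\partial_xf$, gives
\begin{align}
\partial_p\,UF&=U\partial_pF+\tfrac12\,\partial_p(\R-\R')_{ij}\,\partial^i\partial^jUF,\\
U(\J_iF)&=\J_i\,UF+(\R-\R')_{ij}\,\partial^jUF .
\end{align}
Since $U$ commutes with $\partial^i$, these two equations say that
\begin{equation}\label{inter}
\boxed{\ \nabla'_p\,U=U\,\nabla_p\,,\qquad A'_i\,U=U\,A_i\ }
\end{equation}
where the primed operators are built with $\R'$.

Hence $Z'=UZ$ solves the FRGE with cutoff $\R'$. Perturbations and field redefinitions are transported by
\begin{equation}\label{Uhat}
\hat UF=U(ZF)/UZ .
\end{equation}
By \eqref{redZ} and \eqref{inter}, $\hat U\Op_\Psi=\Op'_{\hat U\Psi}$, and the Ward identities \eqref{ward} keep their form. \textit{Wherever $\hat U$ exists and is invertible, the two flows are conjugate, and redundant operators correspond to redundant operators.}

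The term $\mathcal G^{-1}\partial_t\mathcal G$ found in \cite{RS} is needed here. It makes the insertion in \eqref{frge} the true derivative of the form $\R$, which the first relation in \eqref{inter} requires.

\section{The metric-torsion theory space and its projection}\label{sec:space}

We now split the fields as $\Phi^i=(\varphi^\alpha,\tau^a)$, with sources $\J_i=(J_\alpha,K_a)$. The multiplet $\varphi$ contains the metric fluctuation $h$, the ghosts and any matter fields. The multiplet $\tau$ contains the 24 torsion components. As in \cite{RS}, the background torsion vanishes, the gauge fixing is independent of the torsion, and
\begin{equation}
\R=\RE\oplus\RT .
\end{equation}
The QEG flow always means the FRGE for $\varphi$ with the cutoff $\RE$.

\subsection{The classical setting}\label{sec:classical}

\textbf{(A) Adapted variables.} The condition that $q_{\lambda\mu\nu}$ be traceless involves the dynamical metric. The torsion components at different metrics must therefore be identified in some way before a cutoff can be written down. We use the isometry between two metrics of \cite{BG}, together with the density weight of \cite{Fujikawa}. Let $E=(\bar g^{-1}g)^{1/2}$, so that $g_{\mu\nu}=E_\mu{}^\alpha E_\nu{}^\beta\bar g_{\alpha\beta}$. With a constant $G_0$, define $\tau$ by
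\begin{equation}\label{adapted}
T_{\lambda\mu\nu}=\sqrt{32\pi G_0}\;\Big(\frac{\det\bar g}{\det g}\Big)^{1/4}E_\lambda{}^\alpha E_\mu{}^\beta E_\nu{}^\kappa\,\tau_{\alpha\beta\kappa}.
\end{equation}
At $g=\bar g$ these are the variables of \cite{RS}, up to normalization.

\pt{(B) The Holst action.} In these variables, as shown in Appendix~\ref{app:holst},
\begin{equation}\label{holst}
S_{\rm Ho}[g,T]=S_{\rm EH}[g]+\tfrac12\,\tau M\tau ,
\end{equation}
where $M$ is ultralocal and \textit{independent of $h$}. On the $(S,T)$ and $q$ components it reads
\begin{equation}\label{M}
M=\begin{pmatrix}\frac16&-\frac{2}{3\gamma}\\[2pt]-\frac{2}{3\gamma}&\frac83\end{pmatrix}\oplus(-2)\Big(1-\frac{\star}{\gamma}\Big).
\end{equation}
Here $\star$ dualizes the last two indices of $q$, and $\star^2=1$. The matrix is invertible for $\gamma^2\neq1$. More generally, $M$ may be any invertible member of the five-parameter family of quadratic torsion invariants.

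\pt{(C) The torsion cutoff.} The metric and cutoff operator of \cite{RS} give the form
\begin{equation}\label{RT}
\RT=\frac1{\mu^2}\,R^{(0)}\Big(\frac{\Delta}{k^2}\Big)\,\mathrm{diag}(1,1,\xi),\qquad \mu^2=\frac{G_k}{G_0}\,\frac{\bar\mu^2}{k^2},
\end{equation}
where $\xi=\pm1$ is the sign chosen for $q$. At $G_k=G_0$ this $\mu$ is the parameter of \cite{RS}. We allow $\mu$ to be any function of $k$. The limit $\mu\to\infty$ is the setting of \cite{PP}.

The rest of this section uses neither \eqref{adapted} nor \eqref{RT}. It applies to any torsion variable in which the cutoff is quadratic.

\subsection{The projection}\label{sec:proj}

\textbf{(A) Gapped torsion.} Apply \eqref{U} with $\R'=\RE\oplus0$, so that $XX^{\mathsf T}=\RT$. This removes the torsion cutoff and leaves the other cutoffs in place. We call $\Gamma_k$ \textit{gapped} if two conditions hold.
\begin{itemize}
\item[\textbf{(1)}] The functional $Z^0=UZ$ exists, is nonzero and belongs to a quasi-local action $\Gamma^0_k$. The map $\hat U$ is invertible on quasi-local functionals.
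\item[\textbf{(2)}] The equation $\Gamma^0_{,a}=0$ has a solution $\tau_*[\varphi]$ at which $\Gamma^0_{,ab}$ has a quasi-local inverse.
\end{itemize}
For $\RT=0$ the first condition is empty. The second says that no torsion mode is massless. Kinetic terms, curvature couplings and arbitrary self-interactions are allowed.

The convergence required in (1) is also a statement about masses. Suppose $\RT\ge0$, and suppose that for all $K$ the torsion propagator is real and obeys $\partial_K^2W\le(m+\RT)^{-1}$ with a constant $m>0$. Taylor's formula with $X=(\RT)^{1/2}$ then gives
\begin{equation}
W[J,Xx]\le W[J,0]+\partial_KW[J,0]\cdot Xx+\tfrac12\,x\,\frac{\RT}{m+\RT}\,x .
\end{equation}
The last operator is trace class and has norm less than one, so \eqref{U} converges.

\pt{(B) The projected flow.} For a gapped action define
\begin{equation}\label{pi}
(\pi\Gamma_k)[\varphi]=\Gamma_k^0\big[\varphi,\tau_*[\varphi]\big].
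\end{equation}
The Legendre transform of $\Gamma^0$ at $K=0$ can be taken in two steps, first in $\tau$ and then in $\varphi$. The first step gives $\pi\Gamma$. The generating functional of $\pi\Gamma$ is therefore
\begin{equation}\label{ZE}
Z^\E[J]=Z^0[J,0]=\int\dd\nu(x)\,Z[J,Xx].
\end{equation}
By \eqref{inter}, $\partial_tZ^0=-\frac12\dot\R^\E_{\alpha\beta}\partial^\alpha\partial^\beta Z^0$. No derivative with respect to $K$ occurs, so we may set $K=0$. This is \eqref{heat} for QEG:
\begin{equation}\label{projection}
\boxed{\ \partial_t(\pi\Gamma_k)=\tfrac12\,\dot\R^\E_{\alpha\beta}\,\Big[\big((\pi\Gamma_k)^{(2)}+\RE\big)^{-1}\Big]^{\alpha\beta}\ }
\end{equation}

The last step can be checked directly. The Hessian of \eqref{pi} is the Schur complement $\Gamma^0_{\varphi\varphi}-\Gamma^0_{\varphi\tau}(\Gamma^0_{\tau\tau})^{-1}\Gamma^0_{\tau\varphi}$. Adding $\RE$ and inverting gives the $\varphi\varphi$ block of the full propagator, which is the only block in the flow of $\Gamma^0$. The scale dependence of $\tau_*$ does not contribute, since $\Gamma^0$ is stationary there.

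\textit{Every gapped solution of the untruncated FRGE on $\TD$ thus projects onto a solution of the untruncated QEG flow, and the projected equation contains no trace of $\RT$.}

The construction uses only the cutoff and the Legendre transformation, so it commutes with $\varrho_s$. It maps fixed points to fixed points. Moreover $A^0_a=K_a$ vanishes at $K=0$. Hence \eqref{inter} turns each Ward identity \eqref{ward} into the corresponding QEG identity, with $Q^\alpha$ and $N$ replaced by $\hat UQ^\alpha$ and $\hat UN$ at $K=0$.

\subsection{The kernel of the projection}\label{sec:kernel}

The differential of $\pi$ is $\dd\pi\,\Op=(\hat U\Op)|_{K=0}$. By \eqref{projection} it intertwines the linearized flows. Since $\hat U$ is invertible and preserves redundancy, it suffices to study $\dd\pi$ for $\RT=0$. It is then the restriction to $\tau=\tau_*$, and $K_a=\Gamma_{,a}$. We make three observations.

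\pt{(i)} Setting $K=0$ in \eqref{redZ} gives
\begin{equation}\label{redtored}
\dd\pi\,\Op_\Psi=\Op^\E_{\psi},\qquad \psi^\alpha=\Psi^\alpha|_{K=0}.
\end{equation}
In particular, redefinitions of the torsion alone lie in the kernel.

\pt{(ii)} Every QEG perturbation is its own image, when regarded as a functional independent of $\tau$. By \eqref{redtored}, every redundant QEG perturbation is the image of a redundant one.

\pt{(iii)} By condition (2) we may use $(\varphi,K)$ as coordinates near $\tau_*$, or in the vertex expansion about it. This change of coordinates is quasi-local, since its expansion consists of trees with lines $(\Gamma_{,ab})^{-1}$. If $\dd\pi\,\Op=0$, then
\begin{equation}\label{hadamard}
\Op[\varphi,K]=K_a\Psi^a,\qquad \Psi^a=\int_0^1\dd u\;\frac{\delta\Op}{\delta K_a}[\varphi,uK].
\end{equation}
For a redefinition in the torsion direction the second term of \eqref{red} vanishes, because $\RT=0$. Thus $\Op=\Op_\Psi$.

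\medskip
Now suppose that $\dd\pi\,\Op$ is redundant. By (ii) we can subtract a redundant operator so that the image vanishes. By (iii) the remainder is redundant too. Together with (i) and (ii), this shows that $\dd\pi$ induces an isomorphism
\begin{equation}\label{iso}
\boxed{\ \mathcal P/\Red\;\cong\;\mathcal P^\E/\Red^\E\ }
\end{equation}
that commutes with the linearized flow and with $\varrho_s$. \textit{A gapped fixed point on $\TD$ and its image on $\TE$ have the same essential critical exponents, with the same multiplicities.}

\section{Exact solutions of Holst type}\label{sec:holst}

We next show that every QEG trajectory is the image of a gapped one. For these solutions nothing has to be assumed about the torsion sector, and all maps can be computed.

\subsection{The lift}

\textbf{(A) Admissible cutoffs.} We call $\RT$ \textit{admissible} if the torsion bundle is an orthogonal sum $V_+\oplus V_-$ of parallel subbundles, preserved by $M$ and $\RT$, such that on $V_\pm$
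\begin{equation}\label{adm}
\pm M>0,\qquad \pm(M+\RT)>0\ \text{uniformly},\qquad \RT\ \text{is semi-definite}.
\end{equation}
For \eqref{M} and \eqref{RT} with $|\gamma|>1$, take $V_+$ to be the $(S,T)$ components and $V_-$ the $q$ components. Then $\xi=-1$ is admissible for all $\mu$, and $\xi=+1$ is admissible if $2\mu^2(1-|\gamma|^{-1})>1$. At $\gamma=\infty$ this is the range $\mu^2>\frac12$ in which the threshold functions of \cite{RS} exist. For any invertible $M$, the choice $\RT=\mu^{-2}MR^{(0)}$ is admissible.

We define
\begin{equation}\label{defs}
D_k=(M+\RT)^{-1},\qquad C_k=M^{-1}-D_k=M^{-1}\RT D_k,\qquad \B_k[\bar g]=\tfrac12\Tr\ln\big(1+M^{-1}\RT\big).
\end{equation}
The operator $C_k$ is a smooth, rapidly decreasing function of $\Delta$, and $\B_k$ is finite.

\pt{(B) The solution.} Let $\GE_k$ be any solution of the QEG flow. For a constant $M$, put
\begin{equation}\label{lift}
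\boxed{\ (\sigma\GE_k)[\varphi,\tau;\bar g]=\GE_k[\varphi;\bar g]+\tfrac12\,\tau M\tau+\B_k[\bar g]\ }
\end{equation}
Its Hessian is block diagonal for all values of the fields. The right-hand side of \eqref{frge} is therefore $\partial_t\GE_k+\frac12\Tr[\dot\R^{\rm T}D_k]$, and the last trace is $\partial_t\B_k$. \textit{Thus $\sigma\GE_k$ solves the untruncated FRGE on $\TD$, whatever the scale dependence of the field space metric.} By \eqref{holst}, its torsion dependence is exactly that of the Holst action, to all orders in $h$.

The generating functional factorizes:
\begin{equation}\label{factor}
Z=Z^\E[J]\,Z^{\rm T}[K],\qquad Z^{\rm T}=\exp\big(\tfrac12KD_kK-\B_k\big).
\end{equation}
Appendix~\ref{app:gauss} shows that the integral \eqref{U} converges and that $UZ^{\rm T}=\exp(\frac12KM^{-1}K)$. Hence $\Gamma^0=\GE+\frac12\tau M\tau$ and $\tau_*=0$, so that
\begin{equation}\label{section}
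\pi\,\sigma\GE_k=\GE_k .
\end{equation}

\subsection{The linearized flow}\label{sec:lin}

Let $\mathcal P$ now consist of all quasi-local perturbations that are polynomial in $\tau$. The degree is arbitrary, as are the number of derivatives and the dependence on $\varphi$. The redefinitions $\Psi$ are taken from the same class. We write
\begin{equation}
\Delta_C=\tfrac12\,C_k^{ab}\frac{\delta^2}{\delta\tau^a\delta\tau^b}.
\end{equation}
On $\mathcal P$, the operators $e^{\pm\Delta_C}$ are finite sums. Each contraction integrates a smooth, polynomially bounded vertex against the rapidly decreasing kernel $C_k$. The result is finite and quasi-local. Appendix~\ref{app:gauss} shows that $\hat U=e^{\Delta_C}$, which verifies condition (1) within this class. The derivation below can also be read without any Gaussian integral.

\pt{(A)} Linearizing \eqref{frge} gives $\partial_t\Op=-\frac12(G\dot\R G)^{ij}\Op_{,ij}$. At \eqref{lift} the torsion block of $G\dot\R G$ is $D\dot\R^{\rm T}D=\dot C$. Hence
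\begin{equation}\label{linflow}
\partial_t\Op=\mathcal L^\E\Op-\dot\Delta_C\,\Op ,
\end{equation}
where $\mathcal L^\E$ is the linearized QEG flow operator, acting on $\varphi$ only. It commutes with $\Delta_C$. Therefore $\Op^0=e^{\Delta_C}\Op$ satisfies
\begin{equation}\label{linflow0}
\partial_t\Op^0=\mathcal L^\E\Op^0,\qquad\text{and}\qquad \dd\pi\,\Op=\Op^0[\varphi,0].
\end{equation}
Equation \eqref{linflow0} does not mix different degrees in $\tau$. So $\mathcal P=\mathcal P^\E\oplus\ker\dd\pi$ is a direct sum of subspaces invariant under the flow.

\pt{(B)} Consider a redefinition in the torsion direction, $\Psi^a=(M^{-1})^{ab}\chi_b$. Using $M^{-1}\RT D=C$ in \eqref{red} we find
\begin{equation}\label{stein}
\Op_\Psi=\Big(\tau^a-C^{ab}\frac{\delta}{\delta\tau^b}\Big)\chi_a=e^{-\Delta_C}\big(\tau^a\,e^{\Delta_C}\chi_a\big).
\end{equation}
Such operators lie in $\ker\dd\pi$. Conversely, Taylor's formula for $\Op^0$ and \eqref{stein} give, for every $\Op\in\mathcal P$,
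\begin{equation}\label{decomp}
\Op=\dd\pi\,\Op+\Op_\Psi,\qquad \Psi^a=(M^{-1})^{ab}\,e^{-\Delta_C}\!\int_0^1\dd u\;\Op^0_{,b}[\varphi,u\tau].
\end{equation}
This $\Psi$ is polynomial and quasi-local. Hence $\ker\dd\pi$ consists precisely of the torsion redefinitions.

\pt{(C)} For a redefinition $\Psi^\alpha$ in the $\varphi$ direction, the expression \eqref{red} acts only on the $\varphi$-dependence. It commutes with $e^{\Delta_C}$ and with setting $\tau=0$. Thus $\dd\pi(\Red)\subset\Red^\E$. Taking $\Psi^\alpha$ independent of $\tau$ shows that $\Red^\E\subset\Red$. With \eqref{decomp} we conclude that
\begin{equation}\label{isolift}
\boxed{\ \mathcal P=\mathcal P^\E\oplus\ker\dd\pi,\qquad \Red=\Red^\E\oplus\ker\dd\pi\ }
\end{equation}
\textit{Along every lifted trajectory, the essential perturbations and their flow are those of QEG.}

\subsection{Deformations to all orders}\label{sec:orders}

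Consider a formal series $\Gamma=\sigma\GE+\sum_{n\ge1}\varepsilon^n\Op_n$ with $\Op_n\in\mathcal P$. This includes, for example, the expansion of a trajectory leaving a lifted fixed point in powers of its relevant couplings.

\pt{(A) The projection exists at every order.} The Legendre transform of $\Gamma$ is a sum of trees with vertices $\Op_n$ and lines $G^\E$ and $D$. At each order in $\varepsilon$ it is polynomial in $K$. By Appendix~\ref{app:gauss}, $\ln UZ$ is then a finite sum of connected graphs at each order, whose vertices are these trees and whose lines are $C$. Every independent loop momentum can be assigned to a line $C$, so each graph is finite and quasi-local.

The inverse Legendre transform and the solution of $\Gamma^0_{,a}=0$ add only trees with lines $G^\E$ and $M^{-1}$. So $\pi\Gamma$ is defined to all orders. If $\Gamma_k$ solves the FRGE, then \eqref{projection} holds order by order.

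\pt{(B) Normal form.} For a fixed torsion redefinition $\Psi^a$, the vector field $\Gamma\mapsto\Op_\Psi[\Gamma]$ leaves $\pi\Gamma$ unchanged. Indeed, by \eqref{inter},
\begin{equation}
U A_a(Z\Psi^a)=K_a\,U(Z\Psi^a),
\end{equation}
which vanishes at $K=0$.

Suppose now that $\Gamma-\sigma\pi\Gamma=\varepsilon^n\Op+O(\varepsilon^{n+1})$, as is true for $n=1$. By \eqref{section} the two terms on the left have the same projection, so $\dd\pi\,\Op=0$. Then \eqref{decomp} gives $\Op=\Op_\Psi$ at zeroth order in $\varepsilon$, with $\Psi$ in the torsion direction. Follow $\partial_u\Gamma=-\varepsilon^n\Op_\Psi[\Gamma]$ from $u=0$ to $u=1$. This preserves $\pi\Gamma$, keeps every coefficient in $\mathcal P$, and removes the term $\varepsilon^n\Op$. Induction on $n$ gives
\begin{equation}\label{normal}
\boxed{\ \Gamma_k\;\sim\;\sigma\pi\Gamma_k\ }
\end{equation}
where $\sim$ denotes equality up to a quasi-local, $k$-dependent redefinition of the torsion, to all orders in $\varepsilon$. \textit{Every formal deformation of a lifted trajectory is equivalent to the lift of a deformation in QEG.} We do not claim that the series converges.

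\subsection{Ward identities}\label{sec:wardlift}

It remains to check that \eqref{lift} is compatible with the symmetries broken by the cutoff. We refer $\tau$ to a $\bar g$-orthonormal frame and absorb $(\det\bar g)^{1/4}$ into it, so that $M$ is independent of $\bar g$.

By \eqref{holst}, $\tau M\tau$ is a diffeomorphism invariant functional of $g$ and the torsion alone. Under a BRST or split variation we therefore have $\delta\hat\tau=\hat\Lambda[\hat\varphi]\,\hat\tau$ with $M\hat\Lambda$ antisymmetric. In the factorized state \eqref{factor} this gives $Q^a=\Lambda^a{}_b[\varphi]\,\tau^b$, with $M\Lambda$ again antisymmetric. Since $C$ is symmetric, \eqref{stein} yields
\begin{equation}
A_a(ZQ^a)=Z\big(\tau M\Lambda\tau-\Tr[CM\Lambda]\big)=0 .
\end{equation}
Differentiating \eqref{factor} gives
\begin{equation}
\partial_{\bar g}Z^{\rm T}=-\tfrac12\big(\Tr[D\,\partial_{\bar g}\RT]+KD\,(\partial_{\bar g}\RT)DK\big)Z^{\rm T},
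\end{equation}
which says that $\nabla_{\bar g}Z^{\rm T}=0$. The torsion thus drops out of both sides of \eqref{ward}. \textit{The lift satisfies the modified BRST and split Ward identities if and only if $\GE_k$ does.} The term $\B_k[\bar g]$ is precisely the extra background dependence that the split identity demands.

\section{Analysis of the RG flow}\label{sec:analysis}

\subsection{Fixed points and critical exponents}

Give $\tau$ the scaling dimension that makes $\tau M\tau$ invariant under $\varrho_s$, and take $\mu$ constant. Then $\RT$ is scale covariant and $\sigma$ commutes with $\varrho_s$. The results above have the following consequences.

\pt{(A)} Every QEG fixed point lifts to a fixed point on $\TD$, for every invertible $M$ and every admissible $\mu$, $\xi$ and $R^{(0)}$. Complete trajectories lift to complete trajectories. By \eqref{factor}, all connected correlation functions of $h$, ghosts and matter are those of QEG.

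\pt{(B)} By \eqref{isolift}, the essential critical exponents of the lifted fixed point equal those of QEG. They are independent of $M$ and of the torsion part of the field space metric. By \eqref{normal}, the two ultraviolet critical surfaces agree up to field redefinitions, to all orders in the relevant couplings.

\pt{(C)} Conversely, every gapped fixed point on $\TD$ is equivalent to a fixed point on $\TE$ in the sense of \eqref{iso}. A universality class that is absent from $\TE$ must violate condition (1) or (2). A massless vector, such as the Maxwell field retained in \cite{GS}, violates (2).

\pt{(D)} The lift leaves all $\varphi$-vertices unchanged. Any approximate solution of the QEG flow therefore lifts to an approximate solution on $\TD$, with no additional error in the flow equation. The evidence for Asymptotic Safety obtained with the standard FRGE in metric gravity, as in \cite{CPR,GKLS,DPR}, applies to metric-torsion gravity as it stands.

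\subsection{The Einstein-Hilbert truncation with torsion}

We now locate the $\mu$-dependence found in \cite{RS}. Set $\gamma=\infty$ and take $\bar\mu$ constant. Then $\partial_t\ln\mu^2=\eta_N-2$, with $\eta_N=\partial_t\ln G_k$. From \eqref{M}, \eqref{RT} and \eqref{defs},
\begin{equation}\label{dB}
\partial_t\B_k=\sum_{Y=S,T,q}\Tr_Y\left[\frac{R^{(0)}(z)-zR^{(0)\prime}(z)-\frac12\eta_NR^{(0)}(z)}{R^{(0)}(z)+w_Y}\right],\qquad z=\frac{\Delta}{k^2},
\end{equation}
where $w_S=\frac16\mu^2$, $w_T=\frac83\mu^2$ and $w_q=-2\xi\mu^2$. \textit{These are exactly the three torsion traces in Section 4.3 of \cite{RS}.} A scale-dependent $\bar\mu$ changes the numerator through the term $\mathcal G^{-1}\partial_t\mathcal G$, but the sum still equals $\partial_t\B_k$.

The calculation in \cite{RS} uses only the Hessian at $h=\tau=0$, which is the same in its variables and in ours. Its ansatz has no separate functional of $\bar g$. The traces \eqref{dB} are therefore attributed to the Newton and cosmological constants, and so they are fed back into the graviton propagator. In the exact solution \eqref{lift} they contribute to no vertex with an $h$ leg. Spurious effects of this kind are a known hazard of single-metric truncations \cite{MR,BDM}.

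Once $\B_k[\bar g]$ is included in the ansatz, \eqref{dB} cancels between the two sides of the flow equation. What remains is the Einstein-Hilbert flow of QEG \cite{Reuter}. For illustration, take the optimized shape function in the metric and ghost sectors and put $u=(1-2\lambda)^{-1}$. With the threshold functions in Appendix B of \cite{RS}, the conditions $\eta_N=-2$ and $\beta_\lambda=0$ become
\begin{equation}
g=\frac{6\pi}{12u^2-\frac{15}{2}u+7},\qquad 2\Big(1-\frac1u\Big)=\frac{g}{2\pi}\Big(\frac{20}{3}u-4\Big).
\end{equation}
Eliminating $g$ gives $24u^3-59u^2+41u-14=0$. This cubic has its local maximum $-\frac{21}{4}$ at $u=\frac12$ and equals $-8$ at $u=1$. It therefore has a single real root, which exceeds one. The root is $u\approx1.63$ and gives the familiar QEG values \cite{CPR}
\begin{equation}
\lambda^*\approx0.193,\qquad g^*\approx0.707 .
\end{equation}
They now hold for \textit{every} admissible $\mu$ and both signs of $\xi$. In Table 3 of \cite{RS}, by contrast, $\lambda^*$ ranges from $-0.159$ to $0.229$ and approaches the QEG value only for large $\mu$.

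In other torsion variables the torsion loop does contribute to the $h$-vertices. By \eqref{projection}, that contribution is absent from the flow of $\pi\Gamma_k$. A negative $\lambda^*$ produced by gapped torsion is therefore no evidence for a different quantum theory.

\subsection{The Immirzi parameter, matter, and other connections}

\textbf{(A)} The matrix $M$ in \eqref{lift} is constant. In the variables \eqref{adapted} the Immirzi parameter is therefore exactly marginal, as are the other quadratic torsion couplings. It is also redundant. At fixed $\RT$ we have $\partial_\gamma\B_k=-\frac12\Tr[C\,\partial_\gamma M]$, and \eqref{stein} gives
\begin{equation}
\partial_\gamma(\sigma\GE_k)=\tfrac12\,\tau(\partial_\gamma M)\tau-\tfrac12\Tr[C\,\partial_\gamma M]=\Op_\Psi,\qquad \Psi=\tfrac12M^{-1}(\partial_\gamma M)\,\tau .
\end{equation}
This does not contradict the running found in \cite{DR1,DR2,HR1,PP}. Those works use variables in which the torsion terms depend on the metric or tetrad fluctuation, and the running of a redundant coupling depends on the parametrization \cite{Wegner}.

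\pt{(B)} Nothing above restricts the matter content of $\varphi$. A coupling $\varepsilon\,\tau\cdot j$ to a fermion current is redundant at first order, by \eqref{decomp}. For $\RT=0$ its full effect is
\begin{equation}
\pi\big(\sigma\GE+\varepsilon\,\tau\cdot j\big)=\GE-\tfrac12\varepsilon^2\,jM^{-1}j .
\end{equation}
This is the usual $\gamma$-dependent contact interaction. Its coefficients are already coordinates on the theory space of metric gravity with fermions. If the fixed point of that theory predicts them, gapped torsion cannot turn them into free parameters.

\pt{(C)} Only the ultralocality and invertibility of $M$ were used. The results therefore hold when $\tau$ is the full distortion tensor of a metric-affine connection and $M$ is any non-degenerate member of the 17-parameter family of \cite{PP}. If $\varphi$ contains the tetrad and $\tau$ is the contorsion, the same construction relates Einstein-Cartan gravity to tetrad-only gravity. We do not address the relation of the latter to QEG.

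\section{Summary and Conclusions}\label{sec:summary}

We compared the exact RG flows of metric-torsion and metric gravity by means of two explicit maps. The lift \eqref{lift} turns every QEG trajectory into a metric-torsion trajectory of Holst type and preserves the Ward identities. The projection \eqref{ZE} averages over torsion sources with the torsion cutoff as covariance, and turns every gapped trajectory into a QEG trajectory. The projection undoes the lift, and its kernel consists of redefinitions of the torsion.

This answers the equivalence question of \cite{RS} for gapped torsion. \textit{Metric-torsion gravity has an asymptotically safe completion of this kind if and only if metric gravity has one, and the two have the same essential critical exponents.} The torsion part of the field space metric is a choice of scheme. The strong dependence on it seen in the Holst truncation comes from identifying a background functional with dynamical couplings.

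The scope of the two directions differs. The lift, its linearized spectrum and its normal form need no hypothesis on the torsion sector, but the normal form is a formal power series. The projection applies anywhere in theory space, but away from the lifted solutions it assumes the gap conditions. Two problems remain open: the existence of the NGFP of the untruncated QEG flow, and the classification of fixed points with gapless torsion. Only the latter can provide universality classes beyond those of metric gravity.

\appendix

\section{The Holst action in adapted variables}\label{app:holst}

On a manifold without boundary, the decomposition of the Holst action in Appendix A of \cite{RS} reads
\begin{equation}\label{holstdec}
S_{\rm Ho}=S_{\rm EH}+\frac1{32\pi G_0}\int\dd^4x\sqrt g\,\Big[\frac1{12}S^2+\frac43T^2-q^2-\frac1\gamma\Big(\frac23\,S\cdot T-q\cdot\star q\Big)\Big].
\end{equation}
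Here $(\star q)_{\lambda\mu\nu}=\frac12\varepsilon_{\mu\nu}{}^{\rho\sigma}q_{\lambda\rho\sigma}$ with $\varepsilon$ the Levi-Civita tensor, and we used $\varepsilon^{\mu\nu\rho\sigma}q_{\mu\nu}{}^\lambda q_{\rho\sigma\lambda}=\frac12\,q\cdot\star q$.

The map $E$ is an orientation-preserving isometry:
\begin{equation}
g^{\mu\nu}E_\mu{}^\alpha E_\nu{}^\beta=\bar g^{\alpha\beta},\qquad \det E=\sqrt{g}/\sqrt{\bar g}.
\end{equation}
It therefore carries the irreducible decomposition with respect to $g$ into the one with respect to $\bar g$. It also carries every contraction with $g^{-1}$ and $\varepsilon[g]$ into the same contraction with $\bar g^{-1}$ and $\varepsilon[\bar g]$. In a quadratic expression, the density factor in \eqref{adapted} converts $\sqrt g$ into $\sqrt{\bar g}$. Inserting \eqref{adapted} into \eqref{holstdec} gives \eqref{holst} and \eqref{M}.

The $(S,T)$ block of $M$ has determinant $\frac49(1-\gamma^{-2})$. The $q$ block has eigenvalues $-2(1\mp\gamma^{-1})$. For $|\gamma|>1$ the first block is thus positive definite and the second negative definite.

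\section{Gaussian integrals}\label{app:gauss}

On each of $V_\pm$, let $X=|\RT|^{1/2}$ if $\RT\ge0$ and $X=i|\RT|^{1/2}$ if $\RT\le0$. Then $X^{\mathsf T}DX$ is real, symmetric and trace class. By \eqref{adm}, $D$ has the sign of $M$. If $\RT$ has the opposite sign, then $X^{\mathsf T}DX\le0$. If it has the same sign, then
\begin{equation}
X^{\mathsf T}DX=|\RT|^{1/2}\big(|M|+|\RT|\big)^{-1}|\RT|^{1/2}\le\frac{\|\RT\|}{m+\|\RT\|}<1 ,
\end{equation}
where $m$ is the smallest eigenvalue of $|M|$. In both cases the following integral converges absolutely, also with polynomial or linear exponential insertions:
\begin{equation}\label{gauss}
\int\dd\nu(x)\,e^{\frac12(K+Xx)D(K+Xx)}=\det(1-\RT D)^{-1/2}\,e^{\frac12K(D^{-1}-\RT)^{-1}K}=e^{\B_k}\,e^{\frac12KM^{-1}K}.
\end{equation}
In the last step we used $1-\RT D=MD$. This proves $UZ^{\rm T}=e^{\frac12KM^{-1}K}$.

In the state \eqref{factor} the mean torsion is $\tau=DK$, while $\varphi$ depends on $J$ only. To find $\hat U$ on polynomials, take the generating function $F=e^{\ell\cdot\tau}$. Then
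\begin{equation}
Z^{\rm T}[K]\,F=e^{-\frac12\ell D\ell}\,Z^{\rm T}[K+\ell].
\end{equation}
Applying \eqref{gauss} gives
\begin{equation}
\hat UF=\exp\big(\ell\cdot M^{-1}K+\tfrac12\,\ell\,C\,\ell\big).
\end{equation}
The mean torsion belonging to $\Gamma^0$ is $M^{-1}K$. Differentiating with respect to $\ell$ therefore shows that $\hat U=e^{\Delta_C}$ on all functionals polynomial in $\tau$.

\end{document}
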